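\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title[Cyclicity of generic polycycles]{Superlinear Cyclicity of Generic Hyperbolic Polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a heteroclinic network, suitably rescaled Poincar\'e maps are governed by the eigenvalues at the vertices. We apply this principle to planar polycycles whose connections are allowed to break. We prove that the elementary bifurcation number of the Hilbert--Arnold problem has no linear bound: $E(k)\ge (k/80)^2$ for $k\ge40$. Generic monodromic polycycles with $k$ saddles can also have superlinear cyclicity, of order at least $k^2/\log k$.
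\end{abstract}
\maketitle

\section{Introduction}

Alishah, Duarte and Peixe \cite{ADP20,ADP21} analyze a flow near the edge-vertex network of a polytope by rescaling its Poincar\'e maps. In the limit the passages along the edges become trivial, and the passage near a vertex depends only on the eigenvalues there. We use this idea to count the limit cycles born from a planar polycycle.

The \emph{cyclicity} of a polycycle in a family of vector fields is the largest number of limit cycles that can tend to it as the parameter approaches its critical value. The local Hilbert--Arnold problem asks how large this number can be in a generic $k$-parameter family of smooth vector fields on the sphere. Its best studied case concerns \emph{elementary} polycycles, where every singular point has a nonzero eigenvalue. The maximal cyclicity in this case is denoted by $E(k)$. Ilyashenko and Yakovenko \cite{IY} proved that $E(k)$ is finite, and Kaloshin \cite{Ka} proved that $E(k)\le 2^{25k^2}$. The recent preprint \cite{HA}, which builds on \cite{O}, addresses finiteness without the elementarity assumption.

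All the lower bounds known to us are linear. Han, Wu and Bi \cite{HWB} and Buzzi, Gasull and Santana \cite{BGS} obtain $n$ limit cycles from polycycles with $n$ hyperbolic saddles. Mourtada showed that generically there are at most $n$ when $n\le3$, and that four saddles can produce five; see \cite{Mo} and the account in \cite{BGS}. Dukov \cite{Du} proved that generically each of the cycles has multiplicity at most $n$. These results leave open whether the cyclicity is at most proportional to the number of parameters.

We answer this question in the negative. Our main result (Theorem~\ref{main}) gives an open set of hyperbolicity ratios for which every generic unfolding of a polycycle with $n$ saddles has at least $cn^2/\log n$ limit cycles. This includes monodromic polycycles. If the polycycle turns alternately left and right, the bound improves to $(n/80)^2$, and so $E(k)\ge(k/80)^2$ (Theorem~\ref{Ek}). We also show that the model equation
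\begin{equation}\label{pan}
a_n+\bigl(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2})^{r_3}\cdots\bigr)^{r_n}=bx,
\end{equation}
whose number of solutions Panazzolo \cite{Pa} bounds from above, can have $cn^2/\log n$ simple solutions. We do not decide whether $E(k)$ has polynomial growth.

Compositions of translated powers were introduced as models of return maps by Mourtada \cite{Mo}. They also arise as rescaling limits near canard cycles, in work of Dumortier and Roussarie \cite{DR}. For polynomial vector fields of degree $n$, Lundberg \cite{Lu} has just obtained a number of limit cycles of order $n^4$, which is also quadratic in the number of parameters. His cycles surround the only equilibrium of the field, and his theorem does not concern polycycles.

Section~\ref{outline} describes the construction informally. Section~\ref{poly} introduces polycycles and their Poincar\'e maps, and Section~\ref{asym} computes the rescaled limits of these maps. Section~\ref{near} develops a calculus for limits that are close to the identity. The main results are proved in Section~\ref{cyc}. Section~\ref{example} exhibits families to which they apply.

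\section{Outline of the construction}\label{outline}

An orbit that approaches a saddle at distance $s$ from the stable separatrix leaves it at distance about $Cs^r$ from the unstable one. Here $r$ is the hyperbolicity ratio. In logarithmic coordinates this map is asymptotically linear, like the vertex maps of \cite{ADP21}.

In \cite{ADP21} the edges lie in invariant faces and cannot break. In a generic family they can. We break each edge by an amount comparable with the distance at which the orbits follow it. The nonlinearities of the edge maps still vanish in the limit, but a translation survives on each edge. The rescaled return map therefore converges to a composition of affine maps and powers, which we call a \emph{chain}. One additional saddle, used far from its own singular scale, acts as a linear amplifier and closes the cycle of scales.

It remains to find short chains with many fixed points. We look for them near the identity, in the form $u\mapsto u+\eta V(u)+O(\eta^2)$. Composition adds the vector fields $V$, and conjugation by a power increases the length by two. A polynomial field of degree $d$ can thus be produced with $O(d)$ powers.

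Some polynomials are much cheaper. We take one of degree about $m^2$ that has all its zeros in a short interval and is a sum of two pure powers on one side of that interval. Its trace under a polynomial map of degree $m$, that is, the sum of its push-forwards by the $m$ branches, has degree about $m$. We arrange that only one branch meets the zeros. The contribution of that branch is the trace minus the other $m-1$ contributions. It has about $m^2$ zeros and requires only $O(m)$ powers. This balance is of the baby-step giant-step kind, as in \cite{PS}.

For monodromic polycycles, reflections of the line are not available. We then use a trigonometric form of the same identity and approximate its terms with very high precision. This costs a logarithmic factor.

\section{Polycycles and their Poincar\'e maps}\label{poly}

Let $X_\mu$, with $\mu$ near $0\in\R^k$, be a $C^\infty$ family of vector fields on the oriented plane or sphere.

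\begin{defn}
A \emph{hyperbolic polycycle} $\Gamma$ of $X_0$ consists of distinct hyperbolic saddles $v_1,\dots,v_n$ and orbits $\gamma_i$ from $v_i$ to $v_{i+1}$, with indices modulo $n$. The \emph{ratio} $r_i>0$ is the absolute value of the stable eigenvalue at $v_i$ divided by the unstable one. We put $\sigma_i=+1$ if $\Gamma$ turns left at $v_i$, and $\sigma_i=-1$ if it turns right. The vector $\sigma$ is the \emph{signature} of $\Gamma$. The polycycle is \emph{monodromic} if all $\sigma_i$ are equal.
\end{defn}

Polycycles of every signature are admitted in the definition of $E(k)$. We write $r_i(\mu)$ for the ratio of the continuation of $v_i$.

Choose a cross section $\Sigma_i$ to $\gamma_i$. Give it a coordinate $s$, smooth in $\mu$, which increases towards the left of the flow and vanishes on the stable separatrix of $v_{i+1}$. Let $d_i(\mu)$ be the coordinate of the unstable separatrix of $v_i$ on $\Sigma_i$.

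\begin{defn}
The family is a \emph{generic unfolding} of $\Gamma$ if the map $\mu\mapsto(d_1(\mu),\dots,d_n(\mu))$ is a submersion at $0$.
\end{defn}

For small $\mu$ and small $\sigma_is>0$, the Poincar\'e map from $\Sigma_{i-1}$ to $\Sigma_i$ has the form
\[
P_i(s,\mu)=d_i(\mu)+D_i(s,\mu),\qquad \sigma_iD_i>0 .
\]
The return map of $\Sigma_0=\Sigma_n$ is $P=P_n\circ\dots\circ P_1$, wherever this composition is defined. Put
\[
p_r(u):=\sgn(u)\,|u|^r .
\]
The following estimate is well known \cite{Mo}. We include its short proof.

\begin{lemma}\label{dulac}
There is $C_i>0$ such that, as $(s,\mu)\to0$ with $\sigma_is>0$,
\[
\frac{D_i(s,\mu)}{p_{r_i(\mu)}(s)}\to C_i,
\qquad
\frac{s\,\partial_sD_i(s,\mu)}{D_i(s,\mu)}\to r_i .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Straighten the local invariant manifolds by coordinates that are smooth in $\mu$, rescale them, and divide the field by a positive function. On the unit square we obtain
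\[
\dot\xi=\xi,\qquad \dot\zeta=-\zeta\, g(\xi,\zeta,\mu),
\]
with $g\ge g_0>0$ and $g(0,0,\mu)=r(\mu)$. The maps along the edges are diffeomorphisms, smooth in $\mu$, which preserve the separatrices. They affect only the constant $C$. It is therefore enough to consider the passage from $(s,1)$ to $(1,D)$, with $s>0$.

This passage takes time $T=-\log s$. Write $g=r(\mu)+\xi g_1+\zeta g_2$ with $g_1,g_2$ smooth. Then
\[
\log D=r(\mu)\log s-\int_0^T\xi g_1\,dt-\int_0^T\zeta g_2\,dt .
\]
We have $\xi(T-\tau)=e^{-\tau}$ and $\zeta(t)\le e^{-g_0t}$. By dominated convergence, in the variables $\tau$ and $t$ respectively, the two integrals tend to finite integrals along the separatrices. This gives the first limit.

The divergence is $1-g-\zeta g_\zeta$, so Liouville's formula gives
\[
\partial_sD=g(s,1,\mu)\,\frac Ds\,\exp\Bigl(-\int_0^T\zeta g_\zeta\,dt\Bigr).
\]
The last integral tends to $\int_0^1(g_\zeta/g)(0,\zeta,0)\,d\zeta=\log(g(0,1,0)/r)$. This gives the second limit.
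\end{proof}

\section{Asymptotic dynamics}\label{asym}

\begin{defn}
A \emph{chain of length $l$} is a composition
\[
W=A_l\circ p_{r_l}\circ A_{l-1}\circ\dots\circ A_1\circ p_{r_1}\circ A_0,
\]
where the $A_i$ are invertible affine maps of $\R$ and $r_i>0$. It is \emph{regular} on an interval if the argument of each $p_{r_i}$ is nonzero there.
\end{defn}

A regular chain is an analytic diffeomorphism onto its image, and its inverse is a regular chain of the same length. Since $p_r$ is odd, an increasing chain can be written with all $A_i$ increasing. The signs of the arguments of $p_{r_1},\dots,p_{r_l}$ then form its \emph{signature}. An increasing regular chain is \emph{positive} if all these signs are $+1$. Positive chains are closed under composition and inversion.

\begin{proposition}\label{rescale}
Let $X_\mu$ be a generic unfolding of a polycycle with ratios $r_1,\dots,r_n$ and signature $\sigma$. Put $R=r_1\cdots r_{n-1}$ and assume
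\begin{equation}\label{cross}
(R-1)(Rr_n-1)<0 .
\end{equation}
Let $W$ be an increasing chain, regular on a compact interval $I$, with exponents $r_1,\dots,r_{n-1}$ and signature $(\sigma_1,\dots,\sigma_{n-1})$. Then there are parameters $\mu(\epsilon)\to0$ and affine maps $\Psi_\epsilon$, tending to $0$ on $I$, such that
\[
\lim_{\epsilon\to0^+}\Psi_\epsilon^{-1}\circ P(\cdot,\mu(\epsilon))\circ\Psi_\epsilon=W
\quad\text{in } C^1(I).
\]
\end{proposition}

\begin{proof}
Passing to a subfamily, we may take $\mu=(d_1,\dots,d_n)$. Conjugating $W$ by $A_0$, we may assume that $A_0$ is the identity. Write $A_i(u)=a_i+b_iu$ with $b_i>0$, and define scales
\[
\epsilon_0=\epsilon,\qquad \epsilon_i=C_i\,\epsilon_{i-1}^{r_i}/b_i\quad(1\le i\le n-1).
\]
Thus $\epsilon_{n-1}$ is a constant multiple of $\epsilon^R$. By \eqref{cross} we have $r_n\neq1$, so we can define $K>0$ by
\[
C_nr_nK^{r_n-1}\epsilon_{n-1}=\epsilon .
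\]
Then $K$ is a constant multiple of $\epsilon^\kappa$, where $\kappa=(1-R)/(r_n-1)$. In both cases allowed by \eqref{cross} we have $0<\kappa<R$. Hence $K\to0$ and $\epsilon_{n-1}/K\to0$. Set
\[
d_i=\epsilon_ia_i\quad(i\le n-2),\qquad d_{n-1}=\epsilon_{n-1}a_{n-1}+\sigma_nK,
\]
and let $d_n$ range over the interval $|d_n|\le2C_nK^{r_n}$.

All these parameters are $O(\epsilon^a)$ for some $a>0$. It follows that $|s|^{r_i(\mu)-r_i}\to1$ whenever $\log|s|=O(|\log\epsilon|)$. For such $s$ we may replace $r_i(\mu)$ by $r_i$ in Lemma~\ref{dulac}. In particular, for small $\epsilon$ the continuous map $d_n\mapsto-D_n(\sigma_nK,\mu)$ sends the above interval into itself. We choose $d_n$ to be a fixed point of this map, which determines $\mu(\epsilon)$.

By Lemma~\ref{dulac},
\begin{align*}
\epsilon_i^{-1}P_i(\epsilon_{i-1}u)&\to A_i(p_{r_i}(u))\qquad(i\le n-2),\\
\epsilon_{n-1}^{-1}\bigl(P_{n-1}(\epsilon_{n-2}u)-\sigma_nK\bigr)&\to A_{n-1}(p_{r_{n-1}}(u)),
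\end{align*}
in $C^1$ on compact subsets of $\{\sigma_iu>0\}$ and $\{\sigma_{n-1}u>0\}$ respectively. The last factor,
\[
u\mapsto\epsilon^{-1}P_n(\sigma_nK+\epsilon_{n-1}u),
\]
vanishes at $u=0$ by the choice of $d_n$. On bounded sets its derivative is
\[
\epsilon^{-1}\epsilon_{n-1}C_nr_nK^{r_n-1}(1+o(1))=1+o(1).
\]
So this factor tends to the identity in $C^1$. Composing the $n$ factors proves the claim with $\Psi_\epsilon(u)=\epsilon u$.
\end{proof}

A fixed point $u$ of $W$ is \emph{simple} if $W'(u)\neq1$. When we count fixed points of a chain, we always count them in the interior of one compact interval on which the chain is regular.

\begin{proposition}\label{transfer}
Let $\sigma\in\{\pm1\}^n$, $n\ge2$. Suppose that an increasing chain has $N$ simple fixed points, and that its signature is a subsequence of $(\sigma_1,\dots,\sigma_{n-1})$. Then there is a nonempty open set $U\subset(0,\infty)^n$ with the following property. In every generic unfolding of a polycycle $\Gamma$ with signature $\sigma$ and ratios in $U$, at least $N$ hyperbolic limit cycles bifurcate from $\Gamma$.
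\end{proposition}

\begin{proof}
For large $b$, the identity $u\mapsto p_1(u\pm b)\mp b$ is a regular chain of signature $\pm1$. Inserting such factors, we make the signature equal to $(\sigma_1,\dots,\sigma_{n-1})$.

Regularity, signature and simple fixed points persist when the exponents vary in a small open set $U'$. Let $U$ be the set of vectors in $U'\times(0,\infty)$ that satisfy \eqref{cross}. It is open. It is nonempty because $U'$ contains points with $R\ne1$.

For ratios in $U$ and small $\epsilon$, Proposition~\ref{rescale} gives $N$ simple fixed points of $P(\cdot,\mu(\epsilon))$. A periodic orbit meets a transversal arc at most once, so they lie on $N$ distinct hyperbolic limit cycles. The intersections of these cycles with each $\Sigma_i$ tend to $\gamma_i$. Hence the cycles tend to $\Gamma$ in the Hausdorff metric.
\end{proof}

\section{Chains near the identity}\label{near}

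We identify a function $V$ on an interval with the vector field $V(u)\,\partial_u$. Its pull-back by a diffeomorphism $\varphi$ is $\varphi^*V=(V\circ\varphi)/\varphi'$.

\begin{defn}
A \emph{deformation} on a compact interval $I$ is a family of chains $W_\eta$, with fixed exponents and with affine maps smooth in $\eta$, such that $W_0$ is regular and equal to the identity on $I$. Its \emph{velocity} is $\partial_\eta W_\eta|_{\eta=0}$.

Let $V$ be continuous on an open interval $J$. We write $\cost(V,J)\le l$ if, on each compact interval in $J$, the function $V$ is a uniform limit of velocities of deformations of length at most $l$. The \emph{positive cost} $\cost^+(V,J)$ is defined in the same way with positive chains.
\end{defn}

Cost bounds are preserved by locally uniform limits.

\begin{lemma}\label{rules}
Affine functions have cost $0$, and
\begin{align*}
\cost(aV+bF,J)&\le\cost(V,J)+\cost(F,J),\\
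\cost(\varphi^*V,J)&\le\cost(V,\varphi(J))+2l
\end{align*}
for $a,b\in\R$ and any chain $\varphi$ of length $l$ that is regular on $J$. The same holds for $\cost^+$ if $\varphi$ is positive.
\end{lemma}

\begin{proof}
The deformation $u+\eta(a+bu)$ has length $0$. Composition of deformations adds their velocities, and rescaling $\eta$ multiplies the velocity by a constant. If $W_\eta$ has velocity $V$, then $\varphi^{-1}\circ W_\eta\circ\varphi$ has velocity $\varphi^*V$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item For each integer $j\ge2$ we have $\cost(u^j,J)\le4$ if $0\notin J$.
\item The functions $u^\alpha$ with $\alpha\le1$, $\log u$ and $u\log u$ have positive cost at most $2$ on $(0,\infty)$. The functions $e^{-\Lambda u}$ with $\Lambda>0$ and $u^2$ have positive cost at most $2$ on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By reflection we may assume $u>0$. As $b\to\infty$, the chains $\varphi_b(u)=(2-u^{(j-1)/b})^b$ converge locally in $C^1$ to $u^{1-j}$. They have length $2$, and $\varphi_b^*1\to u^j/(1-j)$.

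(2) For $\alpha<1$ we have $u^\alpha=(1-\alpha)\,p_{1-\alpha}^*1$. The other four functions are, in order, the limits as $\delta\to0^+$ of
\[
\frac{1-u^{-\delta}}\delta,\qquad\frac{u-u^{1-\delta}}\delta,\qquad
(1+\delta\Lambda u)^{-1/\delta},\qquad \frac{2(e^{-\delta u}-1+\delta u)}{\delta^2}.\qedhere
\]
\end{proof}

The next lemma is needed only for positive chains. Its proof takes a second difference of products of Lie derivatives, a device familiar from representations of Lie algebras of vector fields; see for instance \cite{BF}.

\begin{lemma}\label{mult}
Let $V$ be smooth on $J\subset(-a,\infty)$ and let $\gamma<0$. Then
\[
\cost^+\bigl((u+a)^\gamma V,J\bigr)\le12\cost^+(V,J)+36 .
\]
\end{lemma}

\begin{proof}
We may take $a=0$. For $\alpha<0$, the flow of $u^{\alpha+1}\partial_u$ consists of the positive chains $\varphi_\delta(u)=(u^{-\alpha}-\alpha\delta)^{-1/\alpha}$, of length $2$. With $\vartheta=u\,d/du$, put
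\[
\mathcal L_\alpha V:=\lim_{\delta\to0}\frac{\varphi_\delta^*V-V}\delta=u^\alpha(\vartheta-\alpha-1)V .
\]
By Lemma~\ref{rules}, $\cost^+(\mathcal L_\alpha V,J)\le2\cost^+(V,J)+4$. For $\gamma<\alpha<0$,
\[
\mathcal L_{\gamma-\alpha}\mathcal L_\alpha V=u^\gamma(\vartheta+2\alpha-\gamma-1)(\vartheta-\alpha-1)V .
\]
This function has positive cost at most $4\cost^+(V,J)+12$. It is a quadratic polynomial in $\alpha$ with leading coefficient $-2u^\gamma V$. Hence $u^\gamma V$ is a linear combination of three of its values.
\end{proof}

We say that a function \emph{changes sign $N$ times} if it takes nonzero values of alternating signs at $N+1$ successive points.

\begin{lemma}\label{fixed}
\begin{enumerate}
\item If $V$ changes sign $N$ times on $J$, then some increasing chain of length at most $\cost(V,J)$ has $N$ simple fixed points. The same holds for positive chains and $\cost^+$.
\item If $T+\sum_ja_je^{h_j}$ changes sign $N$ times on $J$, where the sum is finite and $a_j\in\R$, then some positive chain of length at most
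\[
2\cost^+(T,J)+4+\sum_j\bigl(2\cost^+(h_j,J)+2\bigr)
\]
has $N$ simple fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact interval $I\subset J$ with the $N+1$ points in its interior.

(1) Take a deformation whose velocity is close to $V$ on $I$. For small $\eta>0$, the function $W_\eta(u)-u$ changes sign $N$ times. Subtracting a small regular value of this function from $W_\eta$ makes all fixed points simple and keeps the sign changes.

(2) Replacing $T$ by $(e^{\delta T}-e^0)/\delta$ with $\delta$ small, we reduce to a sum $F=\sum a_je^{h_j}$ with two more terms. By approximation we may assume that each $h_j$ is the velocity of a positive deformation $W^j_\eta$ on $I$, of length at most $\cost^+(h_j,J)$. As $\Lambda\to\infty$,
\[
\bigl(W^j_{-1/\Lambda}\bigr)^*e^{-\Lambda u}=e^{-\Lambda u}\,e^{h_j(u)}\bigl(1+O(1/\Lambda)\bigr)
\]
uniformly on $I$. The left side has positive cost at most $2\cost^+(h_j,J)+2$ on the interior of $I$. The combination of these fields with coefficients $a_j$ equals $e^{-\Lambda u}(F+o(1))$. For large $\Lambda$ it changes sign $N$ times, and (1) applies.
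\end{proof}

\section{Cyclicity of generic polycycles}\label{cyc}

We can now state the main theorem.

\begin{theorem}\label{main}
There are $c>0$ and $n_0$ with the following property. Let $\sigma\in\{\pm1\}^n$, and suppose that either
\begin{enumerate}
\item $n\ge40$, the signs $\sigma_1,\dots,\sigma_{n-1}$ alternate, and $N=(n/80)^2$; or
\item $n\ge n_0$, the signs are arbitrary, and $N=cn^2/\log n$.
\end{enumerate}
Then there is a nonempty open set $U\subset(0,\infty)^n$ such that, in every generic unfolding of a polycycle with signature $\sigma$ and ratios in $U$, at least $N$ hyperbolic limit cycles bifurcate from the polycycle.
\end{theorem}

By Proposition~\ref{transfer}, we only have to construct suitable chains. The next two propositions do this.

\begin{proposition}\label{signed}
For $m=2^\ell$, $\ell\ge0$, there is an increasing chain of length at most $20m-16$ with $m^2+1$ simple fixed points.
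\end{proposition}

\begin{proof}
Put $\lambda=2m^2+1$ and
\[
V(y)=2\sqrt y\,\bigl((1+\sqrt y)^\lambda-(1-\sqrt y)^\lambda\bigr).
\]
This is a polynomial of degree $m^2+1$. Since
\[
V(-\tan^2\omega)=-4\tan\omega\,\frac{\sin\lambda\omega}{\cos^\lambda\omega},
\]
it has the $m^2+1$ simple zeros $-\tan^2(j\pi/\lambda)$, $0\le j\le m^2$. On $(1,\infty)$ it is the sum of the pull-backs of $u^\lambda$ by the two chains $1\pm\sqrt y$, neither of which vanishes there. Thus $\cost(V,(1,\infty))\le12$.

Let $f(y)=y^2-2$. For $0\le j\le\ell$ put
\[
a_j=2\cos\frac{2^j\pi}{4m},\qquad b_j=2\cos\frac{2^j\pi}{8m},\qquad J_j=(a_j,b_j).
\]
Then $0<a_j<b_j<2$, and $f$ maps $J_j$ onto $J_{j+1}$. Choose a decreasing affine map $A$ such that $A(a_0)=1$ and $A(b_0)$ lies to the left of all zeros of $V$. The polynomial $V_0=V\circ A$ changes sign $m^2+1$ times on $J_0$. It has cost at most $12$ on $(-2,a_0)$.

Define polynomials $V_1,\dots,V_\ell$ by
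\begin{equation}\label{trace}
V_{j+1}(y^2-2)=2y\bigl(V_j(y)-V_j(-y)\bigr).
\end{equation}
This is possible because the right side is even. By induction, $\deg V_j\le 2^{-j}m^2+1$. In particular $\deg V_\ell\le m+1$, so Lemma~\ref{basic} gives
\begin{equation}\label{top}
\cost(V_\ell,J_\ell)\le4m .
\end{equation}

We now use \eqref{trace} in two ways. First, it says that $V_{j+1}=g_+^*V_j+g_-^*V_j$, where $g_\pm(u)=\pm\sqrt{u+2}$. Both $g_+$ and $g_-$ map $(-2,a_{j+1})$ into $(-2,a_j)$. Hence the costs $\kappa_j=\cost(V_j,(-2,a_j))$ satisfy $\kappa_{j+1}\le2\kappa_j+4$, and so
\[
\kappa_j\le16\cdot2^j-4 .
\]
Second, on $J_j$ it says that
\[
V_j(y)=V_j(-y)+(f^*V_{j+1})(y).
\]
Since $-J_j\subset(-2,a_j)$, we obtain
\[
\cost(V_j,J_j)\le\kappa_j+2+\cost(V_{j+1},J_{j+1}).
\]
Summing over $0\le j<\ell$ and using \eqref{top} gives $\cost(V_0,J_0)\le16(m-1)+4m$. Lemma~\ref{fixed}(1) completes the proof.
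\end{proof}

\begin{proposition}\label{positive}
There is $c_1>0$ such that, for all large $l$, some positive chain of length at most $l$ has at least $c_1l^2/\log l$ simple fixed points.
\end{proposition}

\begin{proof}
Let $\ell$ be large and put
\[
q=2^\ell,\qquad M=q\ell,\qquad\lambda=qM,\qquad\beta=\frac\pi{8q}.
\]
Let $H=2^L$ be the least power of two with $H\ge\lambda^2$, so that $L=O(\ell)$. All implied constants are absolute. We work in the coordinate $t=\cot\theta$, on the interval $J$ given by $\beta<\theta<3\beta$.

\medskip\noindent\emph{Step 1: the identity.}
With $A=\sin(\theta-\beta)$ and $B=\sin(\theta-3\beta)$, let
\[
\Phi(\theta)=\tfrac12(\sqrt A+\sqrt B)^{4\lambda}+\tfrac12(\sqrt A-\sqrt B)^{4\lambda}.
\]
This is a homogeneous polynomial of degree $2\lambda$ in $A$ and $B$. It is therefore a $\pi$-periodic trigonometric polynomial of degree at most $2\lambda$, and $|\Phi|\le16^\lambda$ on $\R$.

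On $J$ we have $A>0>B$ and
\[
\Phi=(A-B)^{2\lambda}\cos4\lambda\omega,\qquad \omega=\arctan\sqrt{-B/A}.
\]
Here $\omega$ runs monotonically through $(0,\pi/2)$, and $A-B=2\sin\beta\cos(\theta-2\beta)\ge\sin2\beta$. Hence $\Phi$ takes values of alternating signs at $2\lambda-1$ points of $J$, each of modulus at least
\[
\rho:=(\sin2\beta)^{2\lambda}\ge(2q)^{-2\lambda}.
\]

Summing over translations removes all frequencies not divisible by $2q$. Thus
\[
\sum_{k=0}^{q-1}\Phi(\theta+k\pi/q)=Q(q\theta),
\]
where $Q$ is a $\pi$-periodic trigonometric polynomial of degree at most $2M$. We have $|Q|\le q16^\lambda$, and $|Q'|\le2\lambda16^\lambda$ by Bernstein's inequality.

For $1\le k<q$ put
\[
A_k=\sin(\theta+(8k-1)\beta),\qquad B_k=\sin(\theta+(8k-3)\beta).
\]
On $J$ both angles lie in $(6\beta,\pi-6\beta)$, and $|A_k-B_k|\le2\sin\beta$. So
\[
(\sqrt{A_k}-\sqrt{B_k})^2\le\frac{\sin^2\beta}{\sin6\beta}\le\frac{\sin2\beta}{10}.
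\]
Consequently, on $J$,
\begin{equation}\label{ident}
\Bigl|Q(q\theta)-\frac12\sum_{k=1}^{q-1}(\sqrt{A_k}+\sqrt{B_k})^{4\lambda}-\Phi(\theta)\Bigr|\le\frac\rho4 .
\end{equation}

\medskip\noindent\emph{Step 2: the terms of the sum.}
Fix $k$. Put $\alpha=(8k-3)\beta$, $a=\cot\alpha$ and $b=\cot(\alpha+2\beta)<a$. Then
\[
B_k=\frac{(t+a)\sin\alpha}{\sqrt{1+t^2}},\qquad
A_k=\frac{(t+b)\sin(\alpha+2\beta)}{\sqrt{1+t^2}} .
\]
Define $w=w(t)>0$ by
\[
\sinh^2\frac w2=\frac{t+b}{a-b}=\frac{A_k\sin\alpha}{\sin\theta\,\sin2\beta}.
\]
The last fraction is at least $1$, so $w>1$. Since $t+a=(a-b)\cosh^2(w/2)$, there is a constant $\nu\in(-1,1)$ such that
\[
\tfrac12(1+t^2)(\sqrt{A_k}+\sqrt{B_k})^{4\lambda}=e^{h_k},
\]
where
\begin{gather*}
h_k=\mathrm{const}+(1-\lambda)\log(1+t^2)+4\lambda\,g(w),\\
g(w)=\log(e^w+\nu)-w/2 .
\end{gather*}

The function $t\log(1+t^2)$ is the pull-back of $2(u-1)\log u$ by $1+t^2$. By Lemmas~\ref{basic} and~\ref{mult}, $\log(1+t^2)$ has positive cost $O(1)$.

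To approximate $g(w)$ we use the classical limit formula for the B\"ottcher coordinate of $y^2-2$. The quantity $2\cosh w$ is an increasing affine function of $t$, and $L$ iterations of $y^2-2$ send it to $2\cosh Hw$. Thus
\[
\chi(t)=(2\cosh Hw)^{1/H}
\]
is a positive chain of length $L+1$, and $0\le\log\chi-w\le e^{-2Hw}$. The field
\[
u\,g(\log u)=(u+\nu)\log(u+\nu)-\nu\log(u+\nu)-\tfrac12u\log u
\]
has positive cost at most $6$ on $(1,\infty)$. Since $dt/dw=\sqrt{(t+a)(t+b)}$, its pull-back by $\chi$ is
\[
g(\log\chi)\,\coth(Hw)\,\sqrt{(t+a)(t+b)} .
\]
Two applications of Lemma~\ref{mult} show that $g(\log\chi)\coth(Hw)$ has positive cost $O(L)$ on $J$. For $w\ge1$ we have $|g(w)|\le w+1$ and $|g'(w)|\le2$. So this function differs from $g(w)$ by $O(e^{-H})$. We obtain a function $\tilde h_k$ with
\begin{equation}\label{slots}
\cost^+(\tilde h_k,J)=O(\ell),\qquad|\tilde h_k-h_k|=O(\lambda e^{-H}).
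\end{equation}

\medskip\noindent\emph{Step 3: the term $Q$.}
Consider the field $F(z)=(1+z^2)\,Q(\arccot z)$ on $(0,\infty)$. It is a polynomial of degree at most $2M$ divided by $(1+z^2)^{M-1}$. It is therefore a linear combination of
\[
z^2,\qquad z(1+z^2)^{-j},\qquad(1+z^2)^{-j}\qquad(0\le j<M).
\]
The function $z(1+z^2)^{-j}$ is the pull-back of $2(u^{1-j}-u^{-j})$ by $1+z^2$, and Lemma~\ref{mult} allows us to divide it by $z$. Hence $F$ has positive cost $O(M)$.

We next approximate the map $\cot\theta\mapsto\cot2\theta$, which is $t\mapsto\sinh(\log t)$. For $t\ge\cot(\pi/5)>4/3$, define $x>0$ by $2\cosh Hx=t^H$, and put $\psi(t)=\sinh x$. To compute $\psi$, start from $t^H$, apply $y\mapsto\sqrt{y+2}$ exactly $L$ times, and then apply $y\mapsto\frac12\sqrt{y^2-4}$. So $\psi$ is a positive chain of length $L+3$.

We have $x=\log t+O(e^{-H/2})$. Write $t=\cot\theta$ and $\psi(t)=\cot\tilde\theta$. Then $\tilde\theta\to0$ as $\theta\to0$, and for $0<\theta\le\pi/5$,
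\[
\frac{d\tilde\theta}{d\theta}=2\coth(Hx)\,\frac{\cosh(\log t)}{\cosh x}=2+O(e^{-H/2}).
\]
Since $3\beta q/2=3\pi/16<\pi/5$, the $\ell$-th iterate $\psi^\ell$ is a positive chain on $J$. In angular coordinates it is a map $\Theta(\theta)$ with
\[
\Theta=q\theta+O(\ell e^{-H/2}),\qquad\Theta'=q\bigl(1+O(\ell e^{-H/2})\bigr).
\]
Put $T=q\,(\psi^\ell)^*F$. Then $T=(1+t^2)\,q\,Q(\Theta)/\Theta'$, so that
\begin{equation}\label{table}
\begin{gathered}
\cost^+(T,J)=O(M+\ell^2),\\
\Bigl|\frac T{1+t^2}-Q(q\theta)\Bigr|=O\bigl(\ell\lambda16^\lambda e^{-H/2}\bigr).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{ident}, \eqref{slots} and \eqref{table}, on $J$ we have
\[
\Bigl|\frac1{1+t^2}\Bigl(T-\sum_{k=1}^{q-1}e^{\tilde h_k}\Bigr)-\Phi\Bigr|
\le\frac\rho4+O\bigl(\lambda^216^\lambda e^{-\lambda^2/2}\bigr).
\]
Since $\rho\ge(2\lambda)^{-2\lambda}$, the right side is less than $\rho$ for large $\ell$. Thus $T-\sum_k e^{\tilde h_k}$ changes sign $2\lambda-2$ times. Lemma~\ref{fixed}(2) gives a positive chain of length at most $Cq\ell$, with $C$ an absolute constant, that has $2q^2\ell-2$ simple fixed points.

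Given $l$, take the largest $\ell$ with $C\ell2^\ell\le l$. Then $q\ell\ge l/(4C)$ and $\ell=O(\log l)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (1), let $m$ be the largest power of two with $40m\le n$, so that $m>n/80$. An alternating sequence of length $n-1\ge2(20m-16)$ contains every sequence of at most $20m-16$ signs as a subsequence. Propositions~\ref{signed} and~\ref{transfer} give the result.

In case (2), at least $(n-1)/2$ of the signs $\sigma_1,\dots,\sigma_{n-1}$ are equal. Take the chain of Proposition~\ref{positive} with $l=\lfloor(n-1)/2\rfloor$. If the common sign is $-1$, conjugate the chain by $u\mapsto-u$, which changes every sign of its signature. Now apply Proposition~\ref{transfer}.
\end{proof}

\begin{remark}
Conjugate a positive chain so that $A_0$ is the identity, and move the slopes of the other affine maps outwards through the powers. Its fixed point equation then takes the form \eqref{pan}. Thus \eqref{pan} can have $c_1n^2/\log n$ simple solutions, with all exponents and all bases positive.
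\end{remark}

\begin{remark}
Since $U$ is open, Theorem~\ref{main} remains valid if one imposes any further open and dense condition on the ratios.
\end{remark}

\begin{theorem}\label{Ek}
For every $k\ge40$ there is a nonempty open set of smooth $k$-parameter families of vector fields on the sphere, each of which contains a hyperbolic polycycle of cyclicity at least $(k/80)^2$. In particular,
\[
E(k)\ge(k/80)^2 .
\]
\end{theorem}

\begin{proof}
Take $n=k$, and take $\sigma$ and $U$ as in Theorem~\ref{main}(1). Section~\ref{example} provides a polycycle with signature $\sigma$ and ratios in $U$, together with a generic $k$-parameter unfolding.

Consider any family close to this one. Its saddles and their separatrices are close to the original ones, and its splitting map $(d_1,\dots,d_k)$ is $C^1$-close to the original splitting map. By the inverse function theorem, this map has a zero near $0$ at which its derivative is invertible. At that parameter the new family has a polycycle with signature $\sigma$ and ratios in $U$, and it unfolds this polycycle generically. Theorem~\ref{main} applies. Finally, every nonempty open set of families contains generic ones.
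\end{proof}

\section{Example}\label{example}

We construct a generic $n$-parameter unfolding with any prescribed signature and ratios.

Take a closed curve given in polar coordinates by a positive, continuous, piecewise smooth radius, and orient it counterclockwise. Let the derivative of the radius jump at exactly $n$ points $v_1,\dots,v_n$: downwards where $\sigma_i=+1$, and upwards where $\sigma_i=-1$. The curve then turns left at the former points and right at the latter. For alternating signs it has the shape of a star.

The two arcs at $v_i$ are transversal. Hence there is a smooth chart $(\xi,\zeta)$ in which the incoming arc is the positive $\zeta$-axis and the outgoing arc is the positive $\xi$-axis. In this chart take the field
\[
\xi\,\partial_\xi-r_i\,\zeta\,\partial_\zeta .
\]
Near each open arc take a field that is tangent to the arc and points forwards. A partition of unity gives a smooth field $X_0$ on the sphere. The curve is a polycycle of $X_0$ with signature $\sigma$ and ratios $r_1,\dots,r_n$.

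On each $\gamma_i$, just before $\Sigma_i$, choose a small flow box in which $X_0=\partial_x$ and $\gamma_i=\{y=0\}$. Let $Y_i=b_i(x,y)\,\partial_y$, where $b_i\ge0$ is supported in the box and is positive somewhere on $\gamma_i$. Put
\[
X_\mu=X_0+\mu_1Y_1+\dots+\mu_nY_n .
\]
Then $d_i$ depends only on $\mu_i$. Its derivative at $0$ is a nonzero multiple of $\int b_i(x,0)\,dx$, so the unfolding is generic.

For instance, take $n=40m$ with $m$ a power of two, alternating signs, and ratios in the set $U$ given by Propositions~\ref{signed} and~\ref{transfer}. Then $m^2+1$ hyperbolic limit cycles bifurcate from the star. For $m=64$ this gives $4097$ cycles from $2560$ parameters. For $m=1024$ it gives more than a million cycles from $40960$ parameters.

\end{document}
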